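\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill $\Box$ \medskip}
\newcommand{\heading}[2]{\setcounter{section}{#1}\setcounter{equation}{0}%
\begin{center}\textsc{#1. #2}\end{center}}

\begin{document}

\begin{center}
\begin{Large}
\textit{A Short Proof of Local Nonsolvability for\\
Monge-Amp\`{e}re Equations in the Plane}
\end{Large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{quote}
\textsc{Abstract.} We give a short proof of Khuri's theorem that a
smooth Monge-Amp\`{e}re equation in two variables, either degenerate
hyperbolic or of mixed type, can fail to have a local $C^{3}$
solution. The obstruction comes from integrating by parts against one
explicit Gaussian. The proof also rules out $C^{2}$ solutions, and the
right-hand side depends only on the independent variables.
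\end{quote}

\bigskip

\heading{0}{Introduction}

Let $a,b,c,f$ be smooth functions of $(x,y,u,u_{x},u_{y})\in\mathbb{R}^{5}$.
The Monge-Amp\`{e}re equation
\begin{equation}\label{MA}
(u_{xx}+a)(u_{yy}+c)-(u_{xy}+b)^{2}=f
\end{equation}
is called locally solvable if some $C^{2}$ function $u$ satisfies it in
some neighborhood of $(x,y)=(0,0)$. No data are prescribed, so a
counterexample has to exclude all values of $u$ and of its derivatives
at the origin.

The sign of $f$ determines the type of the equation. Local solvability
is classical when $f\neq 0$, and for analytic equations. For a
degenerate right-hand side which is a positive multiple of a function
$K(x,y)$, existence theorems are due to Lin when $K\geq 0$ [6] or when
$K$ has a simple zero [7], and to Han, Hong, and Lin [3] when
$K\leq 0$ satisfies a nondegeneracy condition. Khuri [5] showed that
some such hypothesis is needed. He constructed smooth equations
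\eqref{MA}, with $f$ nonpositive as well as with $f$ changing sign,
that have no $C^{3}$ solution near the origin. Our aim is a simple
proof of his theorem, which we obtain in the following stronger form.
\medskip

\textit{\textbf{Theorem.} There are $a,c\in C^{\infty}(\mathbb{R}^{5})$
and $f_{-},f_{+}\in C^{\infty}(\mathbb{R}^{2})$, where $f_{-}\leq 0$
and $f_{+}$ takes both signs in every neighborhood of the origin, with
the following property. If $b=0$ and $f$ is either $f_{-}(x,y)$ or
$f_{+}(x,y)$, then no neighborhood of the origin carries a $C^{2}$
solution of \eqref{MA}.}
\medskip

Interest in this question comes largely from the local isometric
embedding of surfaces in $\mathbb{R}^{3}$, which leads to a special
equation of the form \eqref{MA}. Smooth counterexamples to that problem
were proposed in a preprint of Nadirashvili and Yuan [9]. Recent
preprints of OpenAI [10] and of Luo and Wang [8] construct smooth
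metrics with no local isometric immersion of class $C^{\infty}$ and
$C^{2}$, respectively. In both, the curvature changes sign, and the
proofs use regularity theory for equations of mixed type and a Baire
category argument. We use none of these results, and we make no claim
about the embedding problem, where $a,b,c$ cannot be chosen freely.

Two ingredients of our proof are taken from [5]: the reduction to the
vanishing of second derivatives along the sides of small squares (a
similar idea appears in [9]), and the change of variables
$(x,y)\mapsto(x,u_{y})$. The main work in [5] comes after these steps.
It consists of designing rapidly oscillating coefficients, building
approximate solutions of an adjoint equation to higher and higher order
from a hierarchy of transport equations, and balancing the errors. We
replace all of this by Lemma 1, in which a Gaussian solves the adjoint
equation exactly. Testing against concentrated, oscillating solutions
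of the adjoint is the method of H\"{o}rmander [4]. Choosing the
solution before the coefficients, and placing the resulting equations
on a sequence of shrinking intervals, are also familiar devices. For
earlier linear hyperbolic equations without solutions, see Colombini
and Spagnolo [1] and Egorov [2].

We now fix the form of $f$ and carry out Khuri's reduction. For
$n\geq 1$ put
\begin{equation*}
I_{n}=\Big[\frac{1}{2n+1},\frac{1}{2n}\Big],\qquad
X_{n}=I_{n}\times I_{n},\qquad
E=\{0\}\cup\bigcup_{n=1}^{\infty}I_{n}.
\end{equation*}
The set $E$ is closed, and $\partial E$ consists of $0$ and the
endpoints of the $I_{n}$. Take $\phi\in C^{\infty}(\mathbb{R})$
positive in the interior of each $I_{n}$ and zero elsewhere. We set
$b=0$ and
\begin{equation}\label{f}
f_{\pm}(x,y)=\pm\phi(x)\phi(y)-k(x)-k(y),
\end{equation}
where the smooth function $k\geq 0$ will vanish on $E$. The coefficient
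$a$ will vanish for $x\in E$, and $c$ will vanish for $y\in E$. Thus on
$X_{n}$ equation \eqref{MA} reads
\begin{equation}\label{inside}
u_{xx}u_{yy}-u_{xy}^{2}=\pm\phi(x)\phi(y).
\end{equation}

Suppose that $u$ is a $C^{2}$ solution in an open neighborhood of the
origin, and fix $n$ so large that this neighborhood contains $X_{n}$.
It is enough to prove that
\begin{equation}\label{sides}
u_{yy}=0\ \text{ on }\ \partial I_{n}\times I_{n},\qquad
u_{xx}=0\ \text{ on }\ I_{n}\times\partial I_{n}.
\end{equation}
Indeed, \eqref{inside} then gives $u_{xy}=0$ on $\partial X_{n}$. Hence
the form $du_{y}=u_{xy}\,dx+u_{yy}\,dy$ vanishes along all four sides,
and we reach the contradiction
\begin{equation*}
\pm\Big(\int_{I_{n}}\phi\Big)^{2}
=\int_{X_{n}}(u_{xx}u_{yy}-u_{xy}^{2})\,dx\,dy
=\oint_{\partial X_{n}}u_{x}\,du_{y}=0.
\end{equation*}
The middle equality is Green's formula for smooth $u$. It extends to
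$u\in C^{2}$ by mollification, since neither side contains third
derivatives.

In \S 1 we construct a linear equation that cannot be solved near any
point of $\partial E\times\mathbb{R}$. In \S 2 we choose $a$ and $c$ so
that a failure of \eqref{sides} would produce a solution of this linear
equation.

\heading{1}{The Linear Equation}

Consider equations with real coefficients in the $ts$-plane, of the form
\begin{equation}\label{lin}
Lv:=v_{tt}-kv_{ss}-\beta v_{s}-\gamma v=g.
\end{equation}
We first show that very small $k,\beta,\gamma,g$ can force every
solution on a given square to be very large. Squares are closed, with
sides parallel to the axes. Convergence in $C^{\infty}(\mathbb{R}^{2})$
means uniform convergence of each derivative on compact sets.
\medskip

\textit{\textbf{Lemma 1.} Let $S$ be a square. There are constants
$k>0$ and functions $\beta,\gamma,g\in C^{\infty}(\mathbb{R}^{2})$,
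depending on a large parameter $\lambda$, such that}

(i) \textit{$k,\beta,\gamma,g\rightarrow 0$ in
$C^{\infty}(\mathbb{R}^{2})$ as $\lambda\rightarrow\infty$;}

(ii) \textit{every solution $v\in C^{2}(S)$ of \eqref{lin} satisfies
$\|v\|_{C^{1}(S)}\geq M_{\lambda}$, where $M_{\lambda}$ is independent
of $v$ and $M_{\lambda}\rightarrow\infty$.}
\medskip

\textit{Proof.} After a translation, $S=[-r,r]^{2}$. Put
\begin{equation*}
w=\exp\Big(-\frac{\lambda}{2}(t^{2}+s^{2})
+i\Big(\frac{\lambda}{2}t^{2}+\lambda^{4}s\Big)\Big),\qquad
J=\lambda^{-4}(\partial_{s}+\lambda s).
\end{equation*}
The operator $J$ has small real coefficients, and yet $Jw=iw$, so that
$J^{2}w=-w$. Writing $h=\lambda-2\lambda^{2}t^{2}$, we obtain from
$w_{t}=(i-1)\lambda tw$ that
\begin{equation*}
w_{tt}=(-\lambda+ih)w=\lambda J^{2}w+hJw.
\end{equation*}
Therefore the real operator $L^{*}:=\partial_{t}^{2}-\lambda J^{2}-hJ$
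annihilates $w$, and with it $z:=\operatorname{Re}w$. Its formal
adjoint $L$ is found by replacing $J$ with
$\lambda^{-4}(\lambda s-\partial_{s})$. It has the form \eqref{lin},
with
\begin{equation*}
k=\lambda^{-7},\qquad
\beta=-\lambda^{-4}h-2\lambda^{-6}s,\qquad
\gamma=\lambda^{-3}sh+\lambda^{-5}s^{2}-\lambda^{-6}.
\end{equation*}
These are polynomials in $(t,s)$ of degree at most three, with
coefficients $O(\lambda^{-1})$. Set $g=e^{-\sqrt{\lambda}}z$. Its
derivatives of order $m$ are $O(\lambda^{4m}e^{-\sqrt{\lambda}})$ on
compact sets, and so (i) holds.

Now let $Lv=g$ in $S$. Since $L^{*}z=0$,
\begin{equation*}
e^{-\sqrt{\lambda}}z^{2}=zLv-vL^{*}z
=(zv_{t}-z_{t}v)_{t}-(kzv_{s}-kz_{s}v+\beta zv)_{s}.
\end{equation*}
On $\partial S$ we have
$|z|+|\nabla z|=O(\lambda^{4}e^{-\lambda r^{2}/2})$, while $k$ and
$\beta$ stay bounded. The divergence theorem gives
\begin{equation*}
e^{-\sqrt{\lambda}}\int_{S}z^{2}\,dt\,ds
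\leq C\lambda^{4}e^{-\lambda r^{2}/2}\,\|v\|_{C^{1}(S)},
\end{equation*}
where $C$ depends only on $r$. If $\lambda$ is large and
$|t|,|s|\leq\lambda^{-4}$, then
\begin{equation*}
z\geq e^{-\lambda^{-7}}\cos(1+\lambda^{-7})\geq\tfrac{1}{2}.
\end{equation*}
Hence $\int_{S}z^{2}\geq\lambda^{-8}$, and (ii) holds with
$M_{\lambda}=C^{-1}\lambda^{-12}e^{\lambda r^{2}/2-\sqrt{\lambda}}$.\qed

Next we place these equations on squares that accumulate at every point
of $\partial E\times\mathbb{R}$.
\medskip

\textit{\textbf{Lemma 2.} There are smooth functions $k(t)\geq 0$ on
$\mathbb{R}$ and $\beta,\gamma,g$ on $\mathbb{R}^{2}$, all vanishing for
$t\in E$, with the following property. If an open set $V$ meets
$\partial E\times\mathbb{R}$, then no $v\in C^{2}(V)$ satisfies
\eqref{lin} throughout $V\cap\{t\notin E\}$. Moreover, $k$ is positive
at points arbitrarily close to $0$.}
\medskip

\textit{Proof.} Let $(t_{j},s_{j})$, $j\geq 1$, run through the
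countable set $\partial E\times\mathbb{Q}$, visiting each point
infinitely often. Choose, one after another, disjoint compact intervals
of positive length
\begin{equation*}
K_{j}\subset(t_{j}-1/j,\,t_{j}+1/j)\setminus E.
\end{equation*}
This is possible because $t_{j}$ is a limit of points of the open set
$\mathbb{R}\setminus E$, and lies outside the compact set
$K_{1}\cup\dots\cup K_{j-1}$. Take a square
$S_{j}\subset(\operatorname{int}K_{j})\times\mathbb{R}$ centered on the
line $s=s_{j}$. It lies within distance $2/j$ of $(t_{j},s_{j})$. Let
$\chi_{j}(t)\geq 0$ be smooth, supported in $K_{j}$, and equal to $1$
for $(t,s)\in S_{j}$.

Apply Lemma 1 to $S_{j}$, and call the result
$(k_{j},\beta_{j},\gamma_{j},g_{j})$. Here we take $\lambda$ so large
that $M_{\lambda}\geq j$, and that the products of these four functions
with $\chi_{j}$ have norm at most $2^{-j}$ in $C^{j}([-j,j]^{2})$. Then
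the series
\begin{equation*}
(k,\beta,\gamma,g)=\sum_{j=1}^{\infty}
\chi_{j}(t)\,(k_{j},\beta_{j},\gamma_{j},g_{j})
\end{equation*}
converges in $C^{\infty}(\mathbb{R}^{2})$. Its sum vanishes for
$t\in E$, and equals $(k_{j},\beta_{j},\gamma_{j},g_{j})$ on $S_{j}$.
The function $k$ is nonnegative and depends only on $t$. It is positive
at points arbitrarily close to $0$, because $t_{j}=0$ infinitely often.

If $V$ meets $\partial E\times\mathbb{R}$, it contains a closed disk $D$
centered at a point of $\partial E\times\mathbb{Q}$. This disk contains
$S_{j}$ for infinitely many $j$. A function $v\in C^{2}(V)$ solving
\eqref{lin} for $t\notin E$ would satisfy $\|v\|_{C^{1}(D)}\geq j$ for
all these $j$, which is impossible.\qed

\heading{2}{The Legendre Transformation}

Take $k,\beta,\gamma,g$ from Lemma 2, and define $f_{\pm}$ by \eqref{f}.
Clearly $f_{-}\leq 0$. The function $f_{+}$ is positive in the interior
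of each $X_{n}$, while $f_{+}(x,0)=-k(x)$, so it takes both signs in
every neighborhood of the origin. Define
\begin{align*}
a&=y\,\beta(x,u_{y})+(yu_{y}-u)\,\gamma(x,u_{y})+g(x,u_{y}),\\
c&=x\,\beta(y,u_{x})+(xu_{x}-u)\,\gamma(y,u_{x})+g(y,u_{x}).
\end{align*}
These are smooth functions on $\mathbb{R}^{5}$. As required in the
introduction, $a=0$ for $x\in E$ and $c=0$ for $y\in E$.

It remains to prove \eqref{sides}. Equation \eqref{MA} is now unchanged
when $x$ and $y$ are interchanged, so we need only treat the vertical
sides of $X_{n}$. Suppose that $u_{yy}(p)\neq 0$ at some
$p\in\partial I_{n}\times I_{n}$. By continuity we may assume that $p$
is not a corner. By the inverse function theorem, $p$ has an open
neighborhood $U\subset\mathbb{R}\times I_{n}$ on which $u_{yy}\neq 0$
and
\begin{equation*}
t=x,\qquad s=u_{y}(x,y)
\end{equation*}
defines a $C^{1}$ diffeomorphism onto an open set $V$. The image of $p$
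lies in $\partial E\times\mathbb{R}$.

On $V$ consider the classical partial Legendre transform $v=yu_{y}-u$.
It is $C^{1}$, and $dv=y\,ds-u_{x}\,dt$. Thus $v_{s}=y$ and
$v_{t}=-u_{x}$ are themselves $C^{1}$ functions of $(t,s)$, so that
$v\in C^{2}(V)$. From $dy=(ds-u_{xy}\,dt)/u_{yy}$ we find
\begin{equation}\label{leg}
v_{ss}=\frac{1}{u_{yy}},\qquad
v_{tt}=-\frac{u_{xx}u_{yy}-u_{xy}^{2}}{u_{yy}}.
\end{equation}

Throughout $U$ we have $y\in E$, and hence $c=0$ and $k(y)=0$. At those
points of $U$ where $x\notin E$ we also have $\phi(x)=0$, and there
\eqref{MA} becomes
\begin{equation*}
u_{xx}u_{yy}-u_{xy}^{2}+au_{yy}=-k(x).
\end{equation*}
Divide by $u_{yy}$. By \eqref{leg} and the definition of $a$, the
result is
\begin{equation*}
v_{tt}-kv_{ss}=a=\beta v_{s}+\gamma v+g
\qquad\text{in }\ V\cap\{t\notin E\}.
\end{equation*}
This contradicts Lemma 2. Hence \eqref{sides} holds, and the theorem is
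proved.\qed

\begin{center}
\textsc{References}
\end{center}

\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}

\item \textsc{F. Colombini \& S. Spagnolo}, \textit{Some examples of
hyperbolic equations without local solvability}, Ann. Sci. \'{E}cole
Norm. Sup. (4) \textbf{22} (1989), 109--125.

\item \textsc{Y. Egorov}, \textit{On an example of a linear hyperbolic
equation without solutions}, C. R. Acad. Sci. Paris S\'{e}r. I Math.
\textbf{317} (1993), 1149--1153.

\item \textsc{Q. Han, J.-X. Hong \& C.-S. Lin}, \textit{Local isometric
embedding of surfaces with nonpositive Gaussian curvature}, J.
Differential Geom. \textbf{63} (2003), 475--520.

\item \textsc{L. H\"{o}rmander}, \textit{Differential equations without
solutions}, Math. Ann. \textbf{140} (1960), 169--173.

\item \textsc{M. Khuri}, \textit{Counterexamples to the local
solvability of Monge-Amp\`{e}re equations in the plane}, Comm. Partial
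Differential Equations \textbf{32} (2007), 665--674; arXiv:1003.2241.

\item \textsc{C.-S. Lin}, \textit{The local isometric embedding in
$\mathbb{R}^{3}$ of 2-dimensional Riemannian manifolds with nonnegative
curvature}, J. Differential Geom. \textbf{21} (1985), 213--230.

\item \textsc{C.-S. Lin}, \textit{The local isometric embedding in
$\mathbb{R}^{3}$ of two-dimensional Riemannian manifolds with Gaussian
curvature changing sign cleanly}, Comm. Pure Appl. Math. \textbf{39}
(1986), 867--887.

\item \textsc{Y. Luo \& Q. Wang}, \textit{A smooth metric without local
$C^{2}$ isometric immersions in $\mathbb{R}^{3}$}, preprint,
arXiv:2612.41924.

\item \textsc{N. Nadirashvili \& Y. Yuan}, \textit{Counterexamples for
local isometric embedding}, preprint (2002), arXiv:math/0208127.

\item \textsc{OpenAI}, \textit{A smooth metric with no local isometric
immersion into three-space}, preprint (September 2026),
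\texttt{github.com/openai/math}.

\end{enumerate}

\end{document}
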